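# Error estimates for the fully discrete entropic JKO scheme for flux-limited diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Söllner proved that their discretized, entropically regularized JKO scheme for flux-limited diffusion converges weakly to the exact JKO scheme when the time step $\tau$ is fixed. We prove strong convergence with a rate. We then prove convergence to the entropy solution of the PDE in the joint limit $\lambda=\tau+\delta/\tau+\varepsilon\log(2+1/\varepsilon)\to0$, where $\delta$ is the mesh size and $\varepsilon$ the regularization. This holds in every dimension, on unstructured meshes, and for data with jumps and vacuum. For the relativistic heat equation with $BV$ data, the $L^1$ error is $O(\sqrt\lambda)$. The exponent $1/2$ is optimal, and the conditions $\varepsilon\to0$ and $\delta/\tau\to0$ are necessary.

## 1. Introduction

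### 1.1 The equation and the scheme

Let $B$ be the closed unit ball of $\mathbb R^d$. The cost $C:B\to[0,\infty)$ is continuous and strictly convex, with $C(0)=0$. We set $C=+\infty$ outside $B$. Let $h(u)=u^m$ if $m>1$, and $h(u)=u(\log u-1)$ if $m=1$. Define
$$a(\xi)=\operatorname*{arg\,min}_{U\in B}\,(C(U)+\xi\cdot U),\qquad G(U,\xi)=C(U)-C(a(\xi))+\xi\cdot(U-a(\xi))\ge0 .$$
We study
$$\partial_t\rho+\operatorname{div}\big(\rho\,a(\nabla h'(\rho))\big)=0\quad\text{in }(0,\infty)\times\mathbb R^d. \tag{1}$$
The *relativistic cost* $C(U)=1-\sqrt{1-|U|^2}$ with $m=1$ gives the relativistic heat equation
$$\partial_t\rho=\operatorname{div}\frac{\rho\nabla\rho}{\sqrt{\rho^2+|\nabla\rho|^2}}.$$

For the rates in the joint limit, and only there, we assume that for some $c_0>0$
$$G(U,\xi)\ge c_0\big(|U-a(\xi)|^2+|C(U)-C(a(\xi))|^2\big)\qquad(U\in B,\ \xi\in\mathbb R^d). \tag{S}$$
Every uniformly convex Lipschitz cost on $B$ satisfies (S). So does the relativistic cost, with $c_0=1/2$. Indeed, $U^\sharp=(U,1-C(U))$ is then a unit vector, and $C(U)+\xi\cdot U=1-\sqrt{1+|\xi|^2}\,U^\sharp\cdot a(\xi)^\sharp$. Hence $G=\frac12\sqrt{1+|\xi|^2}\,|U^\sharp-a(\xi)^\sharp|^2$.

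Fix $\tau\in(0,1]$ and $\varepsilon,\delta\ge0$. If $\delta>0$, partition $\mathbb R^d$ into Borel cells of diameter at most $\delta$. We assume that their volumes have a positive lower bound, which enters no estimate. Choose a node in each cell, and let $\hat x$ be the node of the cell containing $x$. If $\delta=0$, let $\hat x=x$. Fix $\tau'\in[\tau,\tau+2\delta]$ and put $V(x,y)=(\hat y-\hat x)/\tau'$.

One step of the scheme maps a density $f$ to the second marginal $u$ of a minimizer of
$$\int C(V)\,d\gamma+\varepsilon\int\Gamma\log\Gamma\,dx\,dy+\frac1\tau\int h(u)\,dy \tag{2}$$
among plans $\gamma$ with first marginal $f$. Here $\Gamma$ is the density of $\gamma$, and the middle term is omitted if $\varepsilon=0$. If $\delta>0$, then $f$ is constant on cells and $\Gamma$ is required to be constant on products of cells.

This is the scheme of [MS], with the cellwise constant cost used in their Section 5. The case $\varepsilon=\delta=0$ is the *exact JKO scheme*.

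A density is *admissible* if its mass, second moment and energy $\int h$ are finite. For admissible $f$, the direct method gives a minimizer of (2) with finite value, and $u$ is again admissible. We write $(\rho^n)$ for the iterates starting from an admissible probability density $\rho^0$, constant on cells if $\delta>0$.

### 1.2 Previous results

For flux-limited costs, the closest results are these.

* Matthes and Söllner [MS, Theorem 1] treat $m>1$ and fixed $\tau$. They prove that the iterates converge narrowly and weakly in $L^m$ to the exact JKO iterates as $\varepsilon,\delta\to0$. They obtain no rate and explicitly leave aside $\tau\to0$. Their proof uses shape-regular cells and, for non-cubic meshes, the condition $\varepsilon\log(1/\delta)\to0$.
* McCann and Puel [MP] pass to the limit $\tau\to0$ in the exact JKO scheme. They work on a bounded domain, with data bounded above and away from zero, and obtain no rate. Söllner and Junge [SJ] prove convergence of a different, Lagrangian scheme in one dimension.
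* The theory of entropy solutions is due to Andreu, Caselles and Mazón [ACM, Ca]; see also [GMP].

More is known for the quadratic cost.

* Without a mesh, the entropic scheme converges [CDPS]. The right condition is $\tau\varepsilon\to0$ in our normalization [BHS]. Baradat and Cherf [BC] prove a rate in the Wasserstein distance, using convexity along generalized geodesics.
* Without regularization, Hraivoronska and Santambrogio [HS] prove convergence on regular grids when $\delta/\tau\to0$. They leave open both rates and the combination of a grid with entropic regularization.

I know of no earlier proof that (2) converges to (1) in the joint limit. Nor do I know of an $L^1$ error estimate for entropy solutions of (1), even for the exact JKO scheme.

### 1.3 New results

Let $\mathcal D$ be the set of bounded, compactly supported probability densities in $BV(\mathbb R^d)$. Put
$$\mu=\frac\delta\tau+\varepsilon\log\Big(2+\frac1\varepsilon\Big),\qquad\lambda=\tau+\mu,$$
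where the logarithmic term is $0$ if $\varepsilon=0$. Fix $T>0$.

**Theorem A (fixed time step).** *Let $m\ge1$, and let $\bar\rho^n$ be the exact JKO iterates from $\rho_0\in\mathcal D$. If $\mu\le1/16$ and $1\le n\le T/\tau$, then*
$$\|\rho^n-\bar\rho^n\|_1\le Kn\Big(\|\rho^0-\rho_0\|_1+(\tau\mu)^{1/\max(2,m)}\Big),\qquad K=K(d,m,C,T,\rho_0).$$
*For any admissible probability density $\rho_0$ and fixed $\tau$ and $n$, we have $\rho^n\to\bar\rho^n$ in $L^1$ whenever $\varepsilon,\delta\to0$ and $\rho^0\to\rho_0$ in $L^1$.*

In Section 4 we show that (1) has a unique entropy solution $\rho\in C([0,\infty);L^1)$ for each $\rho_0\in\mathcal D$. The map $\rho_0\mapsto\rho(t)$ is an $L^1$ contraction, so it extends to all probability densities. For the relativistic cost and bounded data, $\rho$ is the solution of [ACM, Ca].

**Theorem B (joint limit).** *Let $\rho_0$ be a probability density, and put $\mathrm{Err}=\max_{n\tau\le T}\|\rho^n-\rho(n\tau)\|_1$.*

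1. *For every cost and every $m\ge1$, $\mathrm{Err}\to0$ whenever $\lambda\to0$ and $\rho^0\to\rho_0$ in $L^1$.*
2. *If (S) holds, $m=1$ and $\rho_0\in BV$, then*
$$\mathrm{Err}\le K\Big(\|\rho^0-\rho_0\|_1+(1+\mathrm{TV}(\rho_0))\sqrt\lambda\Big),\qquad K=K(d,C,T).$$
3. *If (S) holds, $m>1$ and $\rho_0\in\mathcal D$, then*
$$\mathrm{Err}\le K\Big(\|\rho^0-\rho_0\|_1+\lambda^{1/(3m-1)}\Big),\qquad K=K(d,m,C,T,\rho_0).$$

**Theorem C (optimality).** *Consider the relativistic heat equation with $d=1$.*

1. *There is $c_1>0$ with the following property. For each small $\tau$ there is a probability density $\rho_0$ with $\mathrm{TV}(\rho_0)\le1$ for which the exact JKO scheme, with step $\tau$ or with step $\tau/2$, has $L^1$ error at least $c_1\sqrt\tau$ at time $\tau$.*
2. *Use uniform grids with midpoint nodes, $\tau'=\tau$, and cell averages as initial data. Take a sequence of parameters with $\tau\to0$ and $0<\delta\to0$. Then $\mathrm{Err}\to0$ for every admissible probability density $\rho_0$ if and only if $\varepsilon\to0$ and $\delta/\tau\to0$.*

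In particular, the condition $\tau\varepsilon\to0$ from the quadratic case does not suffice here. I do not claim that the exponents in Theorems A and B(3) are optimal. The more general cost approximations allowed in [MS, Theorem 1] are not treated.

**Method.** We compare the optimal plan with rigid translations, and measure the error by an entropy $\eta(u,v)$ that is homogeneous of degree one. Homogeneity makes the two fluxes in the doubling of variables coincide.

The doubling method comes from Kruzhkov [Kr] and Kuznetsov [Ku]. Interpolating the error functional in time follows [NSV], and spreading a kernel over many scales follows [YW]. The flux is identified by an energy-dissipation argument in the spirit of [AGS]. Contraction and comparison principles for JKO steps appear in [JKT, LS]; we prove the versions we need. Standard facts about $BV$ functions are in [AFP].

**Conventions.** Unless stated otherwise, $K$ denotes constants depending only on $d,m,C,T$. For $\sigma>0$, let $\varphi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/\sigma^2})$. Then
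$$|\nabla\varphi|\le\varphi/\sigma,\qquad|D^2\varphi|\le K\varphi/\sigma^2,\qquad\int|x|\varphi\le K\sigma. \tag{3}$$

## 2. Optimality conditions for one step

Let $\gamma=f(x)\,dx\,\gamma_x(dy)$ minimize (2). Put $p=h'(u)$, with $\log0=-\infty$.

**Lemma 1.** *For $\gamma\otimes dy'$-almost every $(x,y,y')$ with $V(x,y')\in B$,*
$$C(V(x,y))+\varepsilon\log\Gamma(x,y)+\frac{p(y)}\tau\le C(V(x,y'))+\varepsilon\log\Gamma(x,y')+\frac{p(y')}\tau. \tag{4}$$
*The left side is finite $\gamma$-a.e.*

*Proof.* Finiteness is clear. Suppose (4) fails on a set $A$ of positive measure. We may assume that $A$ is bounded and that, on $A$, the quantities $f(x)$, $u(y)^{\pm1}$ and $u(y')$ are bounded. If $\varepsilon>0$, we may assume the same for $\Gamma(x,y)^{\pm1}$ and $\Gamma(x,y')$. If $\delta>0$, take $A$ to be a product of three cells.

Let $\nu_1$ and $\nu_2$ be the $(x,y)$- and $(x,y')$-marginals of $1_A\,\gamma\otimes dy'$. Since $\nu_1$ is at most a multiple of $\gamma$, the plan $\gamma+t(\nu_2-\nu_1)$ is a competitor for small $t>0$. The perturbations of $u$, and of $\Gamma$ if $\varepsilon>0$, are bounded and have bounded support.

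By convexity and monotone convergence, the right derivative of (2) at $t=0$ is the integral over $A$ of the right side of (4) minus the left side. This is negative, possibly $-\infty$, which contradicts minimality. ∎

In the next lemma and in Section 3, $\lambda$ may be any number in $(0,1/16]$ with $\lambda\ge\mu$. Let $Z$ be uniformly distributed on $\frac12B$. For $U\in B$ put
$$U^Z=(1-8\lambda)U+8\lambda Z .$$

**Lemma 2.** *Write $V=V(x,y)$. Then*
$$|y-x-\tau V|\le4\tau\lambda\quad\gamma\text{-a.e.},\qquad|U^Z-U|\le12\lambda. \tag{5}$$
*There is a measurable $R=R(x,y,U,Z)\ge0$ such that, for every $U\in B$ and almost every $(x,y,Z)$,*
$$p(x+\tau U^Z)\ge p(y)+\tau\big(C(V)-C(U)-R\big),\qquad\mathbb E\int R\,d\gamma_x\le K\lambda. \tag{6}$$

*Proof.* Since $|V|\le1$ $\gamma$-a.e., we have $|y-x-\tau V|\le2\delta+(\tau'-\tau)\le4\delta$. This gives (5).

Put $s=8\lambda$ and $y'=x+\tau U^Z$. In the same way, $|V(x,y')-U^Z|\le4\delta/\tau\le s/2$. Thus $V(x,y')=(1-s)U+sZ'$ with $Z'\in B$. By convexity,
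$$C(V(x,y'))\le C(U)+s\max_BC .$$
The law of $y'$ is absolutely continuous, so (4) gives the first inequality in (6) with
$$R=s\max_BC+\varepsilon\log(1+\varpi(x,y'))+\varepsilon\log\big(1+1/\varpi(x,y)\big),\qquad\varpi=\tau^d\Gamma/f(x).$$
The last two terms are omitted if $\varepsilon=0$. Otherwise, $\mathbb E\,\varpi(x,y')\le Ks^{-d}$. Also $\int\varpi^{-1}d\gamma_x\le|2B|$, because $|y-x|\le2\tau$. Jensen's inequality and $s\ge\varepsilon$ give the bound on $R$. ∎

Mass moves by at most $2\tau$ in each step. Suppose $w_0$ is supported in a ball of radius $R_0$, and let $\Omega$ be the concentric ball of radius $R_0+2T$. Then
$$\int_{\mathbb R^d\setminus\Omega}\rho^n\le\|\rho^0-w_0\|_1\qquad(n\tau\le T). \tag{7}$$

## 3. Proof of Theorem A

Consider two steps $(f,\gamma,u)$ and $(\tilde f,\tilde\gamma,\tilde u)$ with the same $\tau$, both satisfying Lemma 2 with the same $\lambda$. Define
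$$\mathcal E(f,\tilde f)=\iint\varphi(x-z)(f(x)-\tilde f(z))_+\,dx\,dz .$$
For $\vartheta>0$, let $u_\vartheta$ solve $h'(u_\vartheta)=h'(u)-\vartheta$, with $u_\vartheta=0$ if there is no positive solution. We claim that
$$\mathcal E(u,\tilde u)\le\mathcal E(f,\tilde f)+K\tau\lambda\Big(\frac1\sigma+\frac1\vartheta\Big)+\int(u-u_\vartheta), \tag{8}$$
where $K$ also depends on the masses.

Let $\zeta(q)=\min(q_+/\vartheta,1)$. Take $y\sim\gamma_x$ and $\tilde y\sim\tilde\gamma_{\tilde x}$, with velocities $V,\tilde V$, and take independent copies $Z,\tilde Z$. Set
$$A=\zeta\big(p(y)-\tilde p(\tilde x+\tau V^{\tilde Z})\big),\qquad\tilde A=\zeta\big(p(x+\tau\tilde V^Z)-\tilde p(\tilde y)\big).$$
Apply (6) to the first step with $U=\tilde V$ and to the second with $U=V$. The costs cancel on adding, so $A\le\tilde A+\tau(R+\tilde R)/\vartheta$. Therefore
$$f(x)A-\tilde f(\tilde x)\tilde A\le(f(x)-\tilde f(\tilde x))_++\min(f(x),\tilde f(\tilde x))\,\tau(R+\tilde R)/\vartheta .$$
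This holds trivially where $f(x)$ or $\tilde f(\tilde x)$ vanishes.

Take expectations and integrate against $\varphi(x-\tilde x)\,dx\,d\tilde x$. The right side gives at most $\mathcal E(f,\tilde f)+K\tau\lambda/\vartheta$. The term $fA$ gives
$$\mathbb E\iint\varphi(x+\tau V^{\tilde Z}-z)\,\zeta(p(y)-\tilde p(z))\,dz\,d\gamma .$$
By (3) and (5), replacing $x+\tau V^{\tilde Z}$ by $y$ changes this by at most $K\tau\lambda/\sigma$. The term $\tilde f\tilde A$ is treated in the same way. Up to these errors, the left side is
$$\iint\varphi(y-z)\,(u(y)-\tilde u(z))\,\zeta(p(y)-\tilde p(z))\,dy\,dz .$$
Since $(u-\tilde u)\zeta(p-\tilde p)\ge(u-\tilde u)_+-(u-u_\vartheta)$, this proves (8).

For two exact steps, let $\lambda\to0$, then $\vartheta\to0$, then $\sigma\to0$. Exchanging the roles of the steps, we find that the exact step $\mathcal J_\tau$ satisfies
$$\|\mathcal J_\tau f-\mathcal J_\tau\tilde f\|_1\le\|f-\tilde f\|_1 \tag{9}$$
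for admissible densities of any mass. Translation invariance then gives $\|\bar\rho^n(\cdot+z)-\bar\rho^n\|_1\le|z|\,\mathrm{TV}(\rho_0)$.

By (9) we may assume $\mu>0$. Put $M=\max(2,m)$ and choose
$$\lambda=\mu,\qquad\sigma=(\tau\mu)^{1/2},\qquad\vartheta=(\tau\mu)^{1-1/M}.$$
We have $u-u_\vartheta\le K\vartheta u^{2-m}\le K\vartheta(1+u)$ if $m\le2$, and $u-u_\vartheta\le K\vartheta^{1/(m-1)}$ if $m\ge2$. Use these bounds in $\Omega$, and use (7) with $w_0=\rho_0$ outside $\Omega$. By (8), each step increases $\mathcal E(\rho^n,\bar\rho^n)$ by at most
$$K(1+|\Omega|)(\tau\mu)^{1/M}+\|\rho^0-\rho_0\|_1 .$$
Finally, $\mathcal E(\rho^n,\bar\rho^n)$ differs from $\frac12\|\rho^n-\bar\rho^n\|_1$ by at most $K\sigma\,\mathrm{TV}(\rho_0)$. This proves the estimate. The last assertion follows from (9) and the density of $\mathcal D$. ∎

## 4. Entropy solutions

Put $g(u)=uh''(u)=g(1)u^{m-1}$.

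**Definition.** Let $v\ge0$ be bounded and belong to $C([0,\infty);L^1_{\rm loc})$. Assume $\max(v,b)\in L^1_{\rm loc}((0,\infty);BV_{\rm loc})$ for all $b>0$, so that the absolutely continuous gradient $\nabla v$ is defined on $\{v>0\}$. Put $\xi=h''(v)\nabla v$ there, $\xi=0$ elsewhere, and $W=a(\xi)$. We call $v$ an *entropy solution* if
$$\partial_tS(v)+\operatorname{div}\big(S(v)U+vS'(v)(W-U)\big)\le vS''(v)\nabla v\cdot(W-U) \tag{10}$$
in distributions, for every constant $U\in B$ and every convex $S\in C^2([0,\infty))$ that is affine near $0$.

The choices $S(v)=\pm v$ give (1). The right side of (10) equals
$$\frac{v^2S''(v)}{g(v)}\big(C(U)-C(W)-G(U,\xi)\big).$$
Put $P(v)=vS'(v)-S(v)$, and let $D^s$ denote the singular part of the spatial derivative. Subtracting $\operatorname{div}(P(v)U)$ shows that (10) follows from
$$\partial_tS(v)+\operatorname{div}(vS'(v)W)\le vS''(v)\nabla v\cdot W-|D^sP(v)|. \tag{11}$$

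**Remark.** For the relativistic cost, the solutions of [ACM, Ca], as defined in [GMP, Definition 2.2], are entropy solutions in our sense. Their entropy inequality contains two truncations. Taking one of them equal to $1$ on the range of $v$ gives (11) with $S''=1_{(\alpha,\beta)}$, for any $0<\alpha<\beta$. Positive linear combinations and uniform approximation of $S''$ then give (10). The proofs below do not use this remark.

### 4.1 Existence

**Proposition 3.** *For $w_0\in\mathcal D$ and $b\ge0$ there is an entropy solution $v^b$ with datum $w_0+b$ such that*
$$b\le v^b\le\|w_0\|_\infty+b,\qquad\int(v^b(t)-b)\le1,\qquad\mathrm{TV}(v^b(t))\le K\,\mathrm{TV}(w_0). \tag{12}$$

*Proof.* **Step 1: compactness.** Let $\tau=2^{-j}$. Run the scheme with $\varepsilon=0$ and $\tau'=\tau$ on the torus $\mathbb R^d/2^j\mathbb Z^d$, using cubes of side $\tau^2$ with central nodes. Start from the cell averages of $w_0+b$. Lemma 1 holds with the same proof.

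Given two steps, put $A=\{u>\tilde u\}$. Suppose a cell sends mass to $y\in A$ under $\gamma$ and to $y'\notin A$ under $\tilde\gamma$. Adding the two inequalities (4) gives
$$0<p(y)-\tilde p(y)\le p(y')-\tilde p(y')\le0,$$
which is impossible. So each cell sends either none of its $\gamma$-mass or all of its $\tilde\gamma$-mass to $A$. Hence $\int(u-\tilde u)_+\le\int(f-\tilde f)_+$.

The step conserves mass and commutes with grid translations. It fixes constants, by Jensen's inequality. So the iterates satisfy (12) on the torus.

Lift the iterates to $\mathbb R^d$. Represent each plan by rigid translations of cells, so that $y=x+\tau V$. The $BV$ bound and the speed limit $|V|\le1$ give a subsequence of the piecewise constant interpolants that converges in $L^1_{\rm loc}$, locally uniformly in time. Its limit $v\in C([0,\infty);L^1_{\rm loc})$ has datum $w_0+b$ and satisfies (12).

Let $\widetilde W$ be a weak-* limit of the conditional means of $V$ given $y$, set to $0$ in vacuum. Then $\widetilde W\in B$ a.e., and
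$$\partial_tv+\operatorname{div}(v\widetilde W)=0 .$$

**Step 2: an entropy inequality.** Let $S$ be convex, $C^2$, and zero near $0$. The function $\Psi=S'\circ(h')^{-1}$, extended by zero, is nondecreasing and $C^1$. Let $U\in B$ have dyadic coordinates, so that $\tau U$ is a grid vector for large $j$. For a test function $\psi\ge0$, convexity of $S$ and (4) give
$$\begin{aligned}\int\psi S(u)-\int\psi(\cdot+\tau U)S(f)&\le\int\big[\psi(y)\Psi(p(y))-\psi(x+\tau U)\Psi(p(x+\tau U))\big]d\gamma\\&\le\int\big[\psi(y)\Psi(p(y))-\psi(x+\tau U)\Psi\big(p(y)+\tau(C(V)-C(U))\big)\big]d\gamma\\&=\tau\int\big[S'(u)\nabla\psi\cdot(V-U)+\psi\Psi'(p)(C(U)-C(V))\big]d\gamma+o(\tau).\end{aligned}$$
In the last line, $u$, $p$ and $\psi$ are evaluated at $y$, and the remainder is uniform over the steps.

Put $\nu=vS''(v)/h''(v)$. Sum over the steps, and use Jensen's inequality and weak lower semicontinuity for $C$. In the limit,
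$$\mathcal M:=\partial_tS(v)+\operatorname{div}(vS'(v)\widetilde W)+\nu C(\widetilde W)\le U\cdot D_xP(v)+\nu C(U).$$
So $\mathcal M$ is a Radon measure. The absolutely continuous part of $D_xP(v)$ is $\nu\xi$. Minimize over the countably many $U$, separately for the absolutely continuous and singular parts. This gives
$$\partial_tS(v)+\operatorname{div}(vS'(v)\widetilde W)\le\nu\big(C(W)+\xi\cdot W-C(\widetilde W)\big)-|D^sP(v)|. \tag{13}$$
The factor multiplying $\nu$ is nonpositive.

**Step 3: identification of $\widetilde W$.** Choose $S_i$ with $sS_i''(s)\uparrow1$ for all $s>0$. By the continuity equation we may subtract linear functions from $S_i$, so we arrange that $S_i'(1)=1$.

Put $L(s)=s\log s$. Then $S_i\to L$ and $sS_i'\to L+s$, boundedly on bounded sets. By the coarea formula, $|D^sP_i(v)|\to|D^sv|$. Monotone convergence in (13) yields
$$\partial_tL(v)+\operatorname{div}((L(v)+v)\widetilde W)\le\frac{1_{v>0}}{h''(v)}\big(C(W)+\xi\cdot W-C(\widetilde W)\big)-|D^sv|.$$

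For a lower bound, put $v_\sigma=v*\varphi>0$ and $W_\sigma=((v\widetilde W)*\varphi)/v_\sigma\in B$. The chain rule gives
$$\partial_tL(v_\sigma)+\operatorname{div}((L(v_\sigma)+v_\sigma)W_\sigma)=\nabla v_\sigma\cdot W_\sigma\ge(\nabla v*\varphi)\cdot W_\sigma-|D^sv|*\varphi .$$
As $\sigma\to0$, we have $W_\sigma\to\widetilde W$ a.e. on $\{v>0\}$, while $\nabla v=0$ a.e. on $\{v=0\}$. Therefore
$$\partial_tL(v)+\operatorname{div}((L(v)+v)\widetilde W)\ge\nabla v\cdot\widetilde W-|D^sv| .$$

Comparing the two bounds gives $C(\widetilde W)+\xi\cdot\widetilde W\le C(W)+\xi\cdot W$ a.e. on $\{v>0\}$. By strict convexity, $\widetilde W=W$ there. So (13) becomes (11). ∎

Write $w=v^0$. This nonnegative integrable function solves a continuity equation with speed at most $1$. Its support therefore grows at speed at most $1$, its mass is $1$, and $w\in C([0,\infty);L^1)$.

### 4.2 Homogeneous entropies and uniqueness

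Let $k\ge0$ be continuous and integrable on $\mathbb R$. Define
$$\Sigma(r)=\int_{-\infty}^rk(s)\,ds,\qquad\Pi(r)=\int_{-\infty}^re^{s-r}k(s)\,ds,\qquad F=\Sigma-\Pi .$$
For $u\ge0$, $v>0$ and $r=\log(u/v)$, put
$$\eta(u,v)=uF(r)=\int_0^u\Sigma(\log(s/v))\,ds .$$
Direct differentiation gives
$$\eta_u=\Sigma(r),\qquad v\eta_v=-u\Pi(r),\qquad u^2\eta_{uu}=v^2\eta_{vv}=uk(r).$$
Let $v\ge b>0$ be an entropy solution. For constants $u$ and $U$, (10) with $S=\eta(u,\cdot)$ reads
$$\partial_t\eta+\operatorname{div}\big(\eta U+u\Pi(r)(U-W)\big)\le\frac{uk(r)}{g(v)}\big(C(U)-C(W)-G(U,\xi)\big). \tag{14}$$

**Lemma 4.** *Let $\rho\in C([0,\infty);L^1)$ and $v\ge b>0$ be entropy solutions. Then $\int(\rho(t)-v(t))_+\le\int(\rho(0)-v(0))_+$.*

*Proof.* For $\vartheta\in(0,1)$, choose $k$ supported in $[0,\vartheta]$ with $\int k=1$ and $rk(r)\le\vartheta$. This is possible because $\int_0^\vartheta dr/r=\infty$.

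Let $\rho=\rho(t,x)$ have velocity $V$, and let $v=v(s,z)$ have velocity $W$. Use (14) with $u=\rho(t,x)$ and $U=V(t,x)$. Use (10) for $\rho$ with $S=\eta(\cdot,v(s,z))$ and $U=W(s,z)$. The two fluxes coincide:
$$\mathcal F:=\eta V+\rho\Pi(r)(V-W)=\eta W+\rho\Sigma(r)(V-W).$$
Add the inequalities and discard the terms containing $G$:
$$(\partial_t+\partial_s)\eta+(\operatorname{div}_x+\operatorname{div}_z)\mathcal F\le\rho k(r)\big(C(V)-C(W)\big)\Big(\frac1{g(v)}-\frac1{g(\rho)}\Big)\le\frac{K\vartheta\rho}{g(b)} .$$
Test with a function of $(t,x)$ times a mollifier in $(t-s,x-z)$. The derivatives of the mollifier cancel. Since $\eta+|\mathcal F|\le K\rho$, we can remove the spatial cutoff and then the mollifier. We obtain
$$\int\eta(\rho(t),v(t))\le\int\eta(\rho(0),v(0))+\frac{K\vartheta}{g(b)}\int_0^t\|\rho(s)\|_1\,ds .$$
As $\vartheta\to0$, we have $\eta(u,v)\to(u-v)_+$, and the claim follows. ∎

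In particular $w\le v^b$. By (12), for every ball $\Omega$ containing the support of $w(t)$,
$$\|v^b(t)-w(t)\|_{L^1(\Omega)}\le b|\Omega|. \tag{15}$$

Now let $\rho\in C([0,\infty);L^1)$ be any entropy solution with initial mass $1$. It conserves mass. Apply Lemma 4 to $\rho$ and $v^b$, let $b\to0$, and then let $\Omega\uparrow\mathbb R^d$. This gives
$$\|\rho(t)-w(t)\|_1\le\|\rho(0)-w_0\|_1. \tag{16}$$
This proves the uniqueness and contraction stated in Section 1.3. It also shows that every such $\rho$ agrees with the continuous extension of the solution map from $\mathcal D$.

## 5. The main estimate

From now on, $\lambda=\tau+\mu\le1/16$. Let $b,\sigma\in(0,1]$ and $\theta\in(0,1/(4m)]$. Let $v\ge b$ be an entropy solution with velocity $W$. Put
$$\omega=b^{m-1},\qquad\bar g=\max(1,\sup g(v)),\qquad\chi=\tau\Big(\frac{\bar g}{\sigma^2\omega^2}+\frac1{\theta^2\omega}\Big).$$
Note that $1/g(v)\le K/\omega$. If (S) is not assumed, we set $c_0=0$.

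### 5.1 The kernel

We use the entropy of Section 4.2 with
$$k(r)=\theta^{-1}e^{-|r|/\theta}+\omega\min(e^{r/\theta},e^{-r/2}).$$
The first term approximates a multiple of Kruzhkov's entropy. The second provides dissipation when $u/v$ is not close to $1$. Put $\tilde k(r)=e^{-(m-1)r}k(r)$. Then
$$|k'|\le k/\theta,\qquad0\le F,\Pi\le\Sigma\le5,\qquad\Pi+|\Pi'|\le Kk/\omega, \tag{17}$$
$$\tilde k\le K/\theta,\qquad\tilde k(r)\le K\theta^2e^r\ \text{ for }r\le-\tfrac12,\qquad\tilde k(r)\le K\big(k(r)+\theta^2e^{-|r|}\big), \tag{18}$$
$$(u-v)_+\le\eta(u,v)\le K\big((u-v)_++\theta u\big). \tag{19}$$

For the last bound in (17), use $\Pi\le\Sigma=\theta k$ on $r\le0$, $\Pi\le Ke^{-r/2}$ on $r\ge0$, and $\Pi'=k-\Pi$. For (18), use $\tilde k(r)\le2\theta^{-1}e^re^{3r/(4\theta)}$ on $r\le0$. For (19), use $\Sigma(0)\ge1$, $\Sigma\le5$, and $F\le2\theta$ on $r\le0$.

Given $r_0,r_1\in\mathbb R$, let $I$ be the interval between them. Put
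$$\Lambda=\int_Ik,\qquad N=\int_I\big|\min(e^{r-r_0},2)-1\big|\,k(r)\,dr,\qquad k_{\min}=\min(k(r_0),k(r_1)).$$

**Lemma 5.** *For $0<\alpha\le\theta$, we have $\Lambda\le K(\alpha k_{\min}+N/\alpha)$.*

*Proof.* If $|I|\le2\alpha$, then $k\le e^2k_{\min}$ on $I$, and the claim follows.

Otherwise, note that the weight in $N$ is at least $\frac12\min(|r-r_0|,1)$. So the part of $I$ at distance at least $\alpha$ from $r_0$ contributes at most $2N/\alpha$ to $\Lambda$. By (17), the remaining interval contributes at most $e$ times as much as the adjacent interval of length $\alpha$. ∎

### 5.2 The error functional

Let $t=(n-1+\ell)\tau$ with $\ell\in[0,1]$, and let $\gamma$ be the plan from $f=\rho^{n-1}$ to $u=\rho^n$. Below, $V=V(x,y)$, while $v$, $W$ and $g=g(v)$ are evaluated at $(t,z)$. Define
$$\ell_0=1-\ell,\qquad\ell_1=\ell,\qquad X=\ell_0x+\ell_1y,\qquad\bar\varphi=\varphi(X-z),$$
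$$r_0=\log\frac{f(x)}v,\qquad r_1=\log\frac{u(y)}v,\qquad D=C(V)-C(W),\qquad Q=|V-W|^2+D^2 .$$
We write $k_j=k(r_j)$, and similarly $F_j,\Pi_j,\Sigma_j$. The measure $\bar\varphi\,dz\,d\gamma$ has mass $1$. Set
$$E(t)=\iint\bar\varphi\,(\ell_0F_0+\ell_1F_1)\,dz\,d\gamma .$$
This function is continuous, and
$$E(n\tau)=\iint\varphi(y-z)\,\eta(\rho^n(y),v(n\tau,z))\,dy\,dz .$$

**Proposition 6.** *There is $\chi_0=\chi_0(d,m,C)>0$ such that, if $\chi\le\chi_0$, then in distributions*
$$E'\le\sum_{j=0}^1\ell_j\iint\bar\varphi\,\frac{k_j}g\Big[(K\chi-c_0)Q+\big(1-e^{-(m-1)r_j}\big)D\Big]dz\,d\gamma+K\mathcal R, \tag{20}$$
*where $\mathcal R=\theta/\omega+\lambda/\sigma+\lambda/(\theta\omega)$.*

*Proof.* Put
$$\dot\varphi=\nabla\varphi(X-z)\cdot(V-W),\qquad J=\frac{|V-W|}{\sigma\omega}+\frac{|D|}{\theta g}.$$
By the definition of $\chi$, each of $\tau/\sigma$, $\tau/(\theta g)$ and $\tau J/\theta$ is at most $K\chi$. We may therefore assume that these quantities are small.

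**Step 1: the equation.** Fix $(x,y)$. Apply (14) with $U=V$, once with the constant $f(x)$ and once with the constant $u(y)$. Divide by these constants and test with $\ell_0\bar\varphi$ and $\ell_1\bar\varphi$, respectively.

After replacing $G$ by its lower bound $c_0Q$, all coefficients are bounded, so these exponentially decaying test functions are allowed. By (5), $|\partial_tX-V|\le4\lambda$. Integrating in $\gamma$ gives
$$E'\le\iint\Big[\bar\varphi\,\frac{F_1-F_0}\tau-\dot\varphi\sum_j\ell_j\Pi_j+\bar\varphi\,\frac{D-c_0Q}g\sum_j\ell_jk_j\Big]dz\,d\gamma+\frac{K\lambda}\sigma. \tag{21}$$

**Step 2: translation invariance.** Fix $(t,z)$ and $Z$. Put
$$\psi=\varphi(\,\cdot-\ell_0\tau W-z),\qquad y'=x+\tau W^Z,\qquad r'=\log(u(y')/v).$$
The function $P(s)=s\Pi(\log(s/v))$ is nonnegative, with $P(0)=0$ and $P'(s)=k(\log(s/v))$. Since $x\mapsto y'$ is a translation,
$$\int\psi(y)\Pi_1\,d\gamma=\int\psi P(u)=\int\psi(y')P(u(y'))\,dx\ge\int\psi(y')\frac{P(u(y'))}{f(x)}\,d\gamma .$$
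Define
$$\Theta(r)=\int_{r_0}^r\min(e^{s-r_0},2)\,k(s)\,ds .$$
Then $P(u(y'))/f(x)=\Pi_0+\int_{r_0}^{r'}e^{s-r_0}k(s)\,ds\ge\Pi_0+\Theta(r')$. Consequently
$$0\le\frac1\tau\int\big[\psi(y)\Pi_1-\psi(y')(\Pi_0+\Theta(r'))\big]d\gamma. \tag{22}$$
Writing $\Theta_1=\Theta(r_1)$, we also have
$$\Theta_1=\Sigma_1-\Sigma_0+N,\qquad|\Theta_1|\le2\Lambda. \tag{23}$$

**Step 3: optimality of the step.** Put $q(r)=\min(e^{r-r_0},2)\tilde k(r)$. Then $q\le2\tilde k$ and $|q'|\le Kq/\theta$. We claim that
$$\Theta(r')\ge\Theta_1+\frac{\tau Dq(r_1)}g-K\tau\Big(\tau J^2k_1+\frac\theta\omega+\frac R{\theta\omega}\Big), \tag{24}$$
where $R$ comes from Lemma 2 with $U=W$.

Regard $\Theta$ as a function of the pressure $h'(ve^r)$. If $m>1$, extend it as a constant to negative pressures. Since $\frac d{dr}h'(ve^r)=g\,e^{(m-1)r}$, its derivative is $q(r)/g$, which lies in $[0,K/(\theta\omega)]$.

By (6), $p(y')\ge p(y)+\tau D-\tau R$. Monotonicity and the Lipschitz bound account for the term with $R$. It remains to expand $\Theta$ between the pressures $p(y)$ and $p(y)+\tau D$.

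* If $r_1\ge-1$, then $r$ varies along this interval by at most $K\tau|D|/g\le\theta$. Hence $|q(r)-q(r_1)|\le Kk_1\tau|D|/(\theta g)$. The remainder is at most $K\tau^2D^2k_1/(\theta g^2)\le K\tau^2J^2k_1$.
* If $r_1<-1$, then $r\le-1/2$ throughout, because passing from $-1$ to $-1/2$ requires a pressure increment of at least $g/K$. By (18), the remainder is at most $K\tau\theta/\omega$.

This proves (24).

**Step 4: cancellation.** By (3), (5) and Taylor's formula,
$$\psi(y)=\bar\varphi+\ell_0\tau\dot\varphi+e_1,\qquad\psi(y')=\bar\varphi-\ell_1\tau\dot\varphi+e_2,\qquad|e_i|\le K\tau\bar\varphi\Big(\frac\lambda\sigma+\frac{\tau|V-W|^2}{\sigma^2}\Big).$$
In particular, $\psi(y')\le K\bar\varphi$. Insert (24) into (22), integrate in $z$, average over $Z$, and add the result to (21). We keep the term containing $c_0Q$ and the remainder from (24). The other terms fall into five groups.

(a) By (23) and $F+\Pi=\Sigma$, the terms of order $1/\tau$ sum to
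$$\frac{\bar\varphi}\tau(F_1-F_0+\Pi_1-\Pi_0-\Theta_1)=-\frac{\bar\varphi N}\tau .$$

(b) By (17) and (23), the terms containing $\dot\varphi$ sum to
$$\dot\varphi\big[(\ell_0-\ell_1)(\Pi_1-\Pi_0)+\ell_1\Theta_1\big]\le K\bar\varphi J\Lambda .$$

(c) By the same bounds, the Taylor remainders contribute
$$\tau^{-1}\big[e_1\Pi_1-e_2(\Pi_0+\Theta_1)\big]\le K\bar\varphi\big(\lambda/\sigma+\tau J^2(k_0+k_1)+J\Lambda\big).$$

(d) We have $|\bar\varphi-\psi(y')|\le K\bar\varphi\,\tau(|V-W|+\lambda)/\sigma$. So (18) gives
$$(\bar\varphi-\psi(y'))\,Dq(r_1)/g\le K\bar\varphi\,(\tau J^2k_1+\mathcal R).$$

(e) The last group is
$$\bar\varphi\,\frac Dg\Big(\sum_j\ell_jk_j-q(r_1)\Big)=\bar\varphi\,\frac Dg\sum_j\ell_j\Big[k_j\big(1-e^{-(m-1)r_j}\big)+\tilde k(r_j)-q(r_1)\Big].$$
The first term in the bracket appears in (20). For the rest, $\tilde k(r_0)=q(r_0)$ and (18) give
$$|\tilde k(r_j)-q(r_1)|\le\int_I(|\tilde k'|+|q'|)\le\frac K\theta\int_I\tilde k\le K\Big(\frac\Lambda\theta+\theta\Big).$$
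So the rest contributes at most $K\bar\varphi(J\Lambda+\theta/\omega)$.

The term with $R$ integrates to at most $K\lambda/(\theta\omega)$, by (6) and $\bar\varphi\le K\varphi(x-z)$. Apart from terms already present in (20), we are left with $\bar\varphi$ times
$$-N/\tau+KJ\Lambda+K\tau J^2(k_0+k_1). \tag{25}$$

**Step 5: absorption.** By (17), $k_0+k_1\le2k_{\min}+\Lambda/\theta$. Since $\tau J\le\theta$, the expression (25) is at most
$$-N/\tau+KJ\Lambda+K\tau J^2k_{\min}.$$
If $J>0$, apply Lemma 5 with $\alpha=K'\tau J$, where $K'$ is a large constant. We have $\alpha\le\theta$ if $\chi_0$ is small. The term $-N/\tau$ then absorbs the resulting multiple of $N$.

Thus (25) is at most $K\tau J^2k_{\min}$. Finally, $\tau J^2\le K\chi Q/g$ and $k_{\min}\le\sum_j\ell_jk_j$. This proves (20). ∎

## 6. Proof of Theorem B

Take $w_0\in\mathcal D$ and apply Proposition 6 to $v=v^b$. Let $\Omega$ be the ball in (7). By (7), (12), (15) and (19), for $n\tau\le T$,
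$$\begin{aligned}E(0)&\le K\big(\|\rho^0-w_0\|_1+\sigma\,\mathrm{TV}(w_0)+\theta\big),\\\tfrac12\|\rho^n-w(n\tau)\|_1=\int(\rho^n-w(n\tau))_+&\le E(n\tau)+K\sigma\,\mathrm{TV}(w_0)+b|\Omega|+\|\rho^0-w_0\|_1 .\end{aligned} \tag{26}$$
For $i=1,2$ we also have
$$\frac{k(r)}g\big|1-e^{-(m-1)r}\big|^i\le\frac K{\theta\omega}|r|^ie^{-|r|/(2\theta)}+KF(r). \tag{27}$$
To see this, write $k\le2\theta^{-1}e^{-|r|/\theta}+\omega1_{r>0}$. For the first part, use $\theta\le1/(4m)$. For the second, use $\omega/g\le K$ and $F(r)\ge1-e^{-r}$, which follows from (19).

**Parts 2 and 3.** Assume (S), and let $\chi\le\chi_0$ be so small that $K\chi\le c_0/2$ in (20). By Young's inequality, the bracket in (20) is at most $K(1-e^{-(m-1)r_j})^2$. So (27) with $i=2$ gives $E'\le KE+K\mathcal R$. Gronwall's lemma and (26) yield
$$\|\rho^n-w(n\tau)\|_1\le K\Big(\|\rho^0-w_0\|_1+\sigma\,\mathrm{TV}(w_0)+\frac\theta\omega+\frac\lambda\sigma+\frac\lambda{\theta\omega}\Big)+2b|\Omega|. \tag{28}$$
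Since $\mathrm{Err}\le2$, it suffices to consider small $\lambda$.

If $m=1$, then $\omega=\bar g=1$. Take $\sigma=\theta=A\sqrt\lambda$ with $A$ large, so that $\chi\le2/A^2$. Let $b\to0$. Then approximate $\rho_0$ in $L^1$ by densities $w_0\in\mathcal D$ with $\mathrm{TV}(w_0)\le\mathrm{TV}(\rho_0)+1$, and use (16). This proves part 2.

If $m>1$, take
$$w_0=\rho_0,\qquad\sigma=b=A\lambda^{1/(3m-1)},\qquad\theta=b^m .$$
Then $\chi\le(\bar g+1)A^{-(3m-1)}$. This is small for large $A$, because (12) bounds $\bar g$ independently of $b$. Each of $\theta/\omega$, $\lambda/\sigma$ and $\lambda/(\theta\omega)$ is at most $b$. This proves part 3.

**Part 1.** Now $c_0=0$. Fix $w_0$, $b$, $\sigma$, a number $\theta_*\le1/(4m)$, and an integer $L$. Apply Proposition 6 with each of $\theta_l=2^{-l}\theta_*$, for $1\le l\le L$. Let $\bar E$ be the average of the resulting functionals.

As $\lambda\to0$, all terms containing $\chi$ or $\lambda$ tend to zero. The measure $\bar\varphi\,dz\,d\gamma$ and the numbers $r_j$ do not depend on $l$. Moreover,
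$$\sup_r\sum_l\frac{|r|}{\theta_l}e^{-|r|/(2\theta_l)}\le K .$$
So (20), and (27) with $i=1$, give
$$\bar E'\le K\bar E+K(L^{-1}+\theta_*)/\omega+o(1).$$
By Gronwall's lemma, (16) and (26),
$$\limsup\mathrm{Err}\le K\Big(\|\rho_0-w_0\|_1+\sigma\,\mathrm{TV}(w_0)+\frac{L^{-1}+\theta_*}\omega\Big)+2b|\Omega| .$$
Let $L\to\infty$ and $\theta_*,\sigma\to0$. Then let $b\to0$, and finally $w_0\to\rho_0$. ∎

## 7. Proof of Theorem C

Here $d=m=1$ and $C$ is the relativistic cost. Put
$$c(\xi)=-a(\xi)=\frac\xi{\sqrt{1+\xi^2}},\qquad\mathcal Ap=c'(p')p''+p'c(p').$$

**Lemma 7.** *Let $p\in C^3(\mathbb R)$ have bounded derivatives of orders one to three. Assume that $e^p$ decays exponentially and that $\tau\|p''\|_\infty\le1/2$. Then $e^p=\mathcal J_\tau f$ for a density $f$ with*
$$\log f=p-\tau\mathcal Ap+O\big(\tau^2(1+\|p''\|_\infty^2+\|p'''\|_\infty)\big).$$
*The implied constant depends only on a bound for $\|p'\|_\infty$.*

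*Proof.* The map $y\mapsto x=y+\tau c(p'(y))$ is a diffeomorphism. Let $f$ be the push-forward of $u=e^p$ under it.

For fixed $x$, the function $y'\mapsto\tau C((y'-x)/\tau)+p(y')$ attains its minimum in the interior of $[x-\tau,x+\tau]$, because $C'$ is infinite at $\pm1$. Its only critical point is $y$. Together with $h(\tilde u)\ge h(u)+p\,(\tilde u-u)$, this shows that the plan $x\mapsto y$ minimizes (2).

The expansion follows from Taylor's formula applied to
$$\log f(x)=p(y)-\log\big(1+\tau c'(p'(y))p''(y)\big).\qquad∎$$

### Part 1

For $A\in[0,1]$ and $\alpha\in(0,1/2]$, let
$$p_A(x)=\kappa-\alpha\sqrt{1+x^2}+A\alpha\sqrt\tau\cos(x/\sqrt\tau).$$
Choose $\kappa$ so that $\rho_0=e^{p_1}$ has mass $1$. Since $|p_A'|\le2\alpha$, we have $\mathrm{TV}(\rho_0)\le1$ and $c'(p_A')=1+O(\alpha^2)$.

Let $s\in\{\tau,\tau/2\}$ and $A(1+s/\tau)\le1$. Lemma 7 gives $e^{p_A}=\mathcal J_sf$ with
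$$\log f=p_{A(1+s/\tau)}+O(\alpha^3\sqrt\tau+\tau).$$
Apply this with $(s,A)=(\tau,\frac12)$, $(\frac\tau2,\frac23)$ and $(\frac\tau2,\frac49)$. By (9),
$$\|\mathcal J_\tau\rho_0-e^{p_{1/2}}\|_1+\|\mathcal J_{\tau/2}^2\rho_0-e^{p_{4/9}}\|_1\le K(\alpha^3\sqrt\tau+\tau),$$
with an absolute constant $K$. On the other hand, as $\tau\to0$,
$$\|e^{p_{1/2}}-e^{p_{4/9}}\|_1=\Big(\frac1{9\pi}+o(1)\Big)\alpha\sqrt\tau .$$
Fix $\alpha$ small. For small $\tau$, the two approximations of $\rho(\tau)$ then differ by at least $2c_1\sqrt\tau$, with $c_1>0$. So one of them has error at least $c_1\sqrt\tau$.

### Part 2

Sufficiency is Theorem B(1). Assume conversely that the scheme converges for all admissible data. Fix $\xi>0$. Take a probability density $\rho_0=e^{p_0}$, where $p_0$ is smooth, $p_0\le\kappa-\xi|x|$, and equality holds for $|x|\ge1$.

**The exact solution.** Put $p_t=p_0+t\mathcal Ap_0$. Lemma 7 gives $e^{p_{t+s}}=\mathcal J_sf$ with $\log f=p_t+O(s(t+s))$. By (9) and Theorem B(1) for the exact scheme,
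$$\|\rho(t)-e^{p_t}\|_1=O(t^2),\qquad p_t(x)=\kappa-\xi x+t\xi c(\xi)\quad\text{for }x\ge1. \tag{29}$$

**A barrier for the scheme.** Let $\mathcal V=(\delta/\tau)\mathbb Z\cap[-1,1]$. Let $\pi$ be the probability measure on $\mathcal V$ proportional to $e^{(\xi V-C(V))/\varepsilon}$. If $\varepsilon=0$, let $\pi$ be a Dirac mass at a maximizer of $\xi V-C(V)$. Denote the mean of $\pi$ by $\beta(\xi)$. Put
$$\tilde\rho^n(x)=M^ne^{\kappa+\xi\delta-\xi\hat x},\qquad M=\int e^{\tau\xi V}d\pi=e^{\tau\xi\beta(\xi)+O(\tau^2)} .$$
Let $\pi_x$ be the law of $x+\tau V$ with $V\sim\pi$. This kernel transports $\tilde\rho^{n-1}$ to $\tilde\rho^n$.

We show by induction that $\rho^n\le\tilde\rho^n$. This holds for $n=0$. For the induction step, let $A=\{\rho^n>\tilde\rho^n\}$.

If $\varepsilon>0$, then (4) shows that $\gamma_x$ gives the cells weights proportional to $\exp(-(C(V)+\tau^{-1}\log\rho^n(y))/\varepsilon)$. The same formula with $\tilde\rho^n$ gives $\pi_x$. Hence $\gamma_x(A)\le\pi_x(A)$. If $\varepsilon=0$, this inequality follows from the exchange argument in Step 1 of Proposition 3. In both cases,
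$$\int_A\rho^n\le\int\tilde\rho^{n-1}(x)\,\pi_x(A)\,dx=\int_A\tilde\rho^n,$$
so $A$ is empty.

Pass to the limit in $\rho^n\le\tilde\rho^n$ and compare with (29) for small $t$. This gives
$$\liminf\beta(\xi)\ge c(\xi)>0\qquad\text{for every }\xi>0. \tag{30}$$

**Excluding the other regimes.** Suppose that, along a subsequence, $\varepsilon\to\varepsilon_*\in[0,\infty]$ and $\delta/\tau\to\delta_*\in[0,\infty]$, with $(\varepsilon_*,\delta_*)\ne(0,0)$.

If $\varepsilon_*=\infty$, then $\beta(\xi)\to0$ by the symmetry of $\mathcal V$. This contradicts (30).

If $\varepsilon_*=0<\delta_*$, then $\mathcal V$ has bounded cardinality and its nonzero elements stay away from $0$. Since $C(V)\ge V^2/2$, we get $\beta(\xi)\to0$ for small $\xi$. This again contradicts (30).

Finally, suppose $0<\varepsilon_*<\infty$. Along a further subsequence, the uniform measures on $\mathcal V$ converge to a probability measure $\nu$. It is uniform either on $[-1,1]$ or on a finite set containing $0$. Put
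$$\Phi(\xi)=\varepsilon_*\log\frac{\int e^{(\xi V-C(V))/\varepsilon_*}\,d\nu}{\int e^{-C/\varepsilon_*}\,d\nu}.$$
Then $\Phi(0)=0$, and $\Phi'=\lim\beta\ge c$ by (30). Hence $\Phi(\xi)\ge\sqrt{1+\xi^2}-1\ge\xi-1$. But $C(1)=1$, so dominated convergence gives
$$\lim_{\xi\to\infty}e^{(\Phi(\xi)-\xi+1)/\varepsilon_*}=\frac{\nu(\{1\})}{\int e^{-C/\varepsilon_*}\,d\nu}<1 .$$
The strict inequality holds because, if $\nu(\{1\})>0$, the denominator exceeds $\nu(\{0\})=\nu(\{1\})$. This contradiction completes the proof. ∎

## References

[ACM] F. Andreu, V. Caselles, J. M. Mazón, *The Cauchy problem for a strongly degenerate quasilinear equation*, J. Eur. Math. Soc. 7 (2005).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

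[BC] A. Baradat, S. Cherf, *A convergence rate for the entropic JKO scheme*, arXiv:2604.08283.

[BHS] A. Baradat, A. Hraivoronska, F. Santambrogio, *Using Sinkhorn in the JKO scheme adds linear diffusion*, arXiv:2502.12666.

[Ca] V. Caselles, *Flux limited generalized porous media diffusion equations*, Publ. Mat. 57 (2013).

[CDPS] G. Carlier, V. Duval, G. Peyré, B. Schmitzer, *Convergence of entropic schemes for optimal transport and gradient flows*, SIAM J. Math. Anal. 49 (2017).

[GMP] L. Giacomelli, S. Moll, F. Petitta, *Optimal waiting time bounds for some flux-saturated diffusion equations*, arXiv:1607.01245.

[HS] A. Hraivoronska, F. Santambrogio, *Convergence of the fully discrete JKO scheme*, arXiv:2504.13513.

[JKT] M. Jacobs, I. Kim, J. Tong, *The $L^1$-contraction principle in optimal transport*, arXiv:2006.09557.

[Kr] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970).

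[Ku] N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).

[LS] F. Léger, M. Sylvestre, *A synthetic approach to comparison principles for variational problems, with applications to optimal transport*, arXiv:2506.18884.

[MP] R. J. McCann, M. Puel, *Constructing a relativistic heat flow by transport time steps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 2539–2580.

[MS] D. Matthes, B. Söllner, *Discretization of flux-limited gradient flows: Γ-convergence and numerical schemes*, Math. Comp. 89 (2020), 1027–1057; arXiv:1910.09843.

[NSV] R. H. Nochetto, G. Savaré, C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math. 53 (2000).

[SJ] B. Söllner, O. Junge, *A convergent Lagrangian discretization for $p$-Wasserstein and flux-limited diffusion equations*, Commun. Pure Appl. Anal. 19 (2020).

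[YW] T. Yamada, S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971).
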